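# Global well-posedness of the Benjamin equation in $H^{-7/8}(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Benjamin equation is globally well-posed in $H^s(\mathbb R)$ for $s\ge-7/8$. The previous range was $s\ge -3/4$, below which the solution map is not $C^3$. We compare each high-frequency block of a modified Miura transform of the solution with the complex modified KdV equation, whose linearized flow we show to grow at most linearly.

## 1. Introduction

We consider real solutions on the line of
$$u_t+\nu\mathcal Hu_{xx}+\mu u_{xxx}+(u^2)_x=0,\qquad \nu\in\mathbb R,\ \mu\ne0,\tag{1.1}$$
where $\mathcal H$ is the Hilbert transform.

Linares [Li] proved global well-posedness in $L^2$. Kozono, Ogawa and Tanisaka [KOT] proved local well-posedness in $H^s$ for $s>-3/4$, and Li and Wu [LW] proved global well-posedness in that range. To our knowledge the best previous result is that of Chen, Guo and Xiao [CGX]: global well-posedness for $s\ge-3/4$.

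For $s<-3/4$ the solution map is not $C^3$ (Chen and Xiao; see [CGX, Theorem 1.1]), so contraction arguments stop there. For KdV ($\nu=0$), Killip and Vişan [KV] reached $H^{-1}$ using complete integrability. No such structure is known when $\nu\neq0$.

**Theorem 1.** Let $-7/8\le s<-3/4$ and $T>0$. The solution map of (1.1), defined on $H^\infty(\mathbb R)$, extends uniquely to a continuous map
$$\Phi:H^s(\mathbb R)\to C([-T,T];H^s(\mathbb R)).$$
Moreover:

1. $\Phi$ maps bounded sets to bounded sets.
2. Each $\Phi(u_0)$ is locally square integrable in space-time and solves (1.1) in distributions.
3. On each bounded subset of $H^{-7/8}$, $\Phi$ is Hölder continuous from the $H^{-1}$ norm to the $C_tH^{-1}$ norm.

Together with [CGX], this gives global well-posedness for all $s\ge-7/8$. As in [CGX] and [KV], uniqueness means that the solution is the unique limit of smooth solutions. We do not settle the range $-1\le s<-7/8$.

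**Method and sources.** Section 2 proves the main new estimate, for the linearized complex mKdV equation. It uses the classical Lax pair [AKNS]. Section 3 uses frequency-dependent time intervals, as in [IKT, CHT]. Section 4 adapts the Miura map [Mi, BK] to the Benjamin dispersion; a related quadratic transform appears in [CCR]. Section 5 estimates the linearized Benjamin flow, with a gauge transform in the spirit of [Ta, HIKK]. Sections 6 and 7 combine a one-parameter family of energies, as in [KVZ, KV], with the rescaling scheme of the I-method [CKSTT].

**Conventions.** Rescaling time and amplitude turns (1.1) into
$$\mathcal Dq=3(q^2)',\qquad \mathcal D=\partial_t-i\omega(D),\qquad \omega(\xi)=\xi^3+\tfrac32\beta\xi|\xi|.\tag{1.2}$$
The scaling $q^\lambda=\lambda^{-2}q(t/\lambda^3,x/\lambda)$ replaces $\beta$ by $\beta/\lambda$. In Sections 3–6 we assume $|\beta|\le1/100$, and constants are uniform in $\beta$. By the $L^2$ contraction theory and persistence of regularity, $H^\infty$ data give global $H^\infty$ solutions depending smoothly on the data.

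We write $f_N=P_Nf$, $N=1,2,4,\dots$, for the inhomogeneous Littlewood–Paley pieces, and $|f|_p=\sum_N\|f_N\|_p$. Mixed norms $L^pL^r$ mean $L^p_tL^r_x$.

## 2. The linearized complex mKdV flow

The notation introduced in this section is local to it.

**Proposition 2.** There is $\epsilon_0>0$ with the following property. Let $0<\eta\le1$, $n\ge1/\eta$ and $T\le2/(\eta n)$. Let $z,h\in W^{1,1}([0,T];L^2(\mathbb R;\mathbb C))$ have Fourier support in $[-n,n]$ and solve
$$z_t+z'''=6|z|^2z'+f,\qquad h_t+h'''=6|z|^2h'+12\operatorname{Re}(\bar zh)z'+g.$$
If $\|z\|_{L^\infty L^2}\le\epsilon_0$ and $\|f\|_{L^1L^2}\le\eta$, then
$$\|h\|_{L^\infty L^2}\lesssim\eta^{-1}\big(\|h(0)\|_2+\|g\|_{L^1L^2}\big).$$

*Proof.* Put
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B_h=\begin{pmatrix}0&h\\\bar h&0\end{pmatrix},\qquad B=B_z,\qquad Q=i\sigma B=B_{iz},$$
$$L_0=-i\sigma\partial,\qquad L=L_0+Q,\qquad U=|z|^2+B',\qquad P=-4\partial^3+3(U\partial+\partial U).$$
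Direct computation gives $L^2=-\partial^2+U$ and $[P,L]=i\sigma(-B'''+6|z|^2B')$. So the unforced equation is $L_t=[P,L]$.

**Step 1: an adapted norm.** The commutators $\mathbb L=[L,\cdot]$ and $\mathbb L_0=[L_0,\cdot]$ are self-adjoint on the space $\mathfrak H^0$ of Hilbert–Schmidt kernels $K(x,y)$. Let $\mathfrak H^1$ be the domain of $\mathbb L_0$ and $\mathfrak H^{-1}$ its dual. Split the matrix $K=E+O$ into its diagonal and off-diagonal entries, and let $\partial_\pm=\partial_x\pm\partial_y$. Then
$$\mathbb L_0K=-i\sigma(\partial_+E+\partial_-O).$$

By Sobolev's inequality on the lines $x\pm y=\text{const}$, the map $[B_f,\cdot]$ has norm $O(\|f\|_2)$ from $\mathfrak H^1$ to $\mathfrak H^0$, hence also from $\mathfrak H^0$ to $\mathfrak H^{-1}$. For small $\epsilon_0$, therefore, $\mathbb L-i:\mathfrak H^0\to\mathfrak H^{-1}$ is an isomorphism with uniform bounds. By the spectral theorem, $R=(\mathbb L-i\eta)^{-1}$ satisfies
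$$\|X\|_{\mathfrak H^{-1}}\lesssim\|RX\|_{\mathfrak H^0}\lesssim\eta^{-1}\|X\|_{\mathfrak H^{-1}}.\tag{2.1}$$
We also define $R$ on bounded operators by
$$RX=i\int_0^\infty e^{-\eta s}e^{-isL}Xe^{isL}\,ds,\tag{2.2}$$
and $R_0$ likewise with $L_0$. Testing against smooth finite-rank kernels shows that the two definitions agree where both apply.

Multiplication by $B_h$ has $\mathfrak H^{-1}$ norm $c\|h\|_2$. Set
$$K_h=-4RB_{ih},\qquad \Omega=\{x>y\},\qquad\|h\|_z=\|K_h\|_{L^2(\Omega)}.$$
By (2.2), $K_h(y,x)^*=-K_h(x,y)$. Hence
$$\|h\|_2\lesssim\|h\|_z\lesssim\eta^{-1}\|h\|_2.\tag{2.3}$$

**Step 2: boundary identities.** The equation for $K=K_h$ reads
$$\begin{aligned}\partial_+E+\eta\sigma E&=B(x)O+OB(y),\\ \partial_-O+\eta\sigma O&=B(x)E-EB(y)+4B_h\,\delta(x-y).\end{aligned}\tag{2.4}$$
Commuting with $\partial_+$ gives $\partial_+^jK\in L^2$ for all $j$. Induction in (2.4) then gives $K\in H^\infty(\Omega)$, with smooth dependence on $z,h\in H^\infty$.

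The jump condition says that the trace of $O$ on $\partial\Omega$ has Hermitian part $B_h$. Conversely, an $H^\infty(\Omega)$ solution of $\mathbb LK=i\eta K$ with this property equals $K_h$: extend it by $-K(y,x)^*$ and use the injectivity of $\mathbb L-i\eta$.

Write the traces as $E=e_0+e_1\sigma$ and $\partial_-E=d_0+d_1\sigma$, with scalar $e_j,d_j$. Taking traces in (2.4) and in $\partial_-$ of its first equation gives
$$\begin{gathered}
e_0'+\eta e_1=\operatorname{tr}(BO),\qquad e_1'+\eta e_0=0,\qquad \partial_-O=-\eta\sigma O+2e_1B\sigma,\\
d_0'+\eta d_1=\eta\operatorname{tr}(\sigma BO),\qquad d_1'+\eta d_0=\operatorname{tr}(\sigma B'O).
\end{gathered}\tag{2.5}$$

Let $O_k$ be the off-diagonal trace of $K_k$. Green's formula gives
$$\eta\langle K_h,K_k\rangle_\Omega=\int\operatorname{tr}(\sigma OO_k^*)\,dx.$$
The kernel $B_1\overline{K_k}B_1$ solves $\mathbb LK=-i\eta K$ in $\Omega$ and has off-diagonal trace $O_k^*$. Green's formula with this kernel gives $\int\operatorname{tr}(\sigma OO_k)=0$. Adding the two identities,
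$$\Big|\int\operatorname{tr}(\sigma OB_k)\,dx\Big|\le\tfrac\eta2\|h\|_z\|k\|_z.\tag{2.6}$$

**Step 3: local phase rotations and translations have small norm.** We claim that for real $\varphi\in H^1$,
$$\|i\varphi z\|_z+n^{-1}\|\varphi z'\|_z\lesssim\eta^{-1}\|(\partial+\eta)\varphi\|_2.\tag{2.7}$$

For $s>0$, the first column $(\psi_1,\psi_2)$ of the kernel of $e^{-isL}-e^{-isL_0}$ is supported in $|x-y|\le s$. There it solves the Goursat problem
$$(\partial_s+\partial_x)\psi_1=z\psi_2,\quad(\partial_s-\partial_x)\psi_2=-\bar z\psi_1,\quad \psi_1|_{x=y-s}=0,\quad\psi_2|_{x=y+s}=-\bar z/2.$$
Consequently $\frac d{ds}\int|\psi|^2dx=\frac12|z(y+s)|^2$. The other column and negative $s$ are treated in the same way. Thus, uniformly in $s$,
$$\|(e^{-isL}-e^{-isL_0})\phi\|_{\mathfrak H^0}\lesssim\|\phi\|_2$$
for every matrix function $\phi$. If $X=\phi\,m(D)$, where $m(D)$ is convolution with a measure of mass at most $A$, then (2.2) gives
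$$\|(R-R_0)X\|_{\mathfrak H^0}\lesssim\eta^{-1}A\|\phi\|_2.$$

We apply this in the identity $R[Q,Z]=(R_0-R)(\mathbb L_0-i\eta)Z$. For $Z=\sigma\varphi$ we have $[Q,Z]=-2i\varphi B$ and $(\mathbb L_0-i\eta)Z=-i(\varphi'+\eta\sigma\varphi)$. This bounds the first term of (2.7).

For the second term, (2.3) handles the frequencies of $\varphi$ outside $[-1,1]$, so assume there are none. Take $Z=\varphi\, m(D)$, where $m$ is a smooth truncation of $i\xi$ at scale $n$, equal to $i\xi$ on $[-10n,10n]$. Then $A\lesssim n$ and
$$[Q,Z]=-B_{i\varphi z'}+X_1,\qquad X_1=\varphi[Q,m(D)-\partial].$$
The matrix $X_1$ is off-diagonal. Its Fourier kernel is $O\big(n(|\hat\varphi|*|\hat Q|)(\xi-\xi')\big)$ and vanishes unless $|\xi+\xi'|\ge n$. Since $\mathbb L_0$ acts on off-diagonal entries by $\pm(\xi+\xi')$,
$$\|X_1\|_{\mathfrak H^{-1}}\lesssim n^{1/2}\|\hat\varphi\|_1\lesssim (n/\eta)^{1/2}\|(\partial+\eta)\varphi\|_2\le n\|(\partial+\eta)\varphi\|_2.$$
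Now (2.1) completes the proof of (2.7).

Use (2.6) with arbitrary $k$, with $k=i\varphi z$, and with $k=\varphi z'$. By (2.3), (2.5), (2.7) and $\|z\|_\infty\lesssim n^{1/2}$, the traces satisfy
$$\|O\|_2+\|E\|_2+n^{-1}\|\partial_-E\|_2\lesssim\|h\|_z.\tag{2.8}$$

**Step 4: the time derivative.** The derivative of $\|h\|_z^2$ is linear in $(z_t,h_t)$. We first compute the contribution of the unforced vector field.

Let $\mathbb P=[P,\cdot]$ and $W=[L^2,K]=-\partial_+\partial_-K+UK-KU$. Coefficients on the left are evaluated at $x$, and those on the right at $y$. In $\Omega$,
$$\mathbb PK=-\partial_+^3K+3(U\partial_+K+\partial_+K\,U)+3\partial_-W,\tag{2.9}$$
$$W=i\eta(LK+KL)=\eta\sigma\big(\partial_-E-BO+OB+\partial_+O-BE-EB\big).\tag{2.10}$$
Integration by parts gives
$$\operatorname{Re}\langle\mathbb PK,K\rangle_\Omega=\operatorname{Re}\int_{x=y}\operatorname{tr}\big((3[B',K]-6W)K^*\big)\,dx.$$
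By (2.5), the first term equals
$$12\operatorname{Re}\int e_1\overline{(d_1'+\eta d_0)}=12\eta\operatorname{Re}\int(e_0\bar d_1+e_1\bar d_0).$$
In the second term, $\operatorname{Re}\operatorname{tr}(\sigma O'O^*)$ is a total derivative. Estimating the rest by (2.8), we get $|\operatorname{Re}\langle\mathbb PK,K\rangle_\Omega|\lesssim\eta n\|h\|_z^2$.

By the Lax equation, $K_t-\mathbb PK$ is annihilated by $\mathbb L-i\eta$ in $\Omega$. So it equals $K_k$ for some $k$. By (2.5), (2.9) and (2.10), the off-diagonal trace of $\mathbb PK$ is
$$-O'''+6|z|^2O'+6\operatorname{tr}(BO)B'-3\eta\big(\eta O'+2(e_1B)'+2d_0\sigma B\big).$$
The Hermitian part of the first three terms is $B_{h_t}$. Therefore
$$k=3\eta\big(\eta h'+2(z\operatorname{Re}e_1)'+2iz\operatorname{Im}d_0\big).$$
By (2.5) and (2.8),
$$\|(\partial+\eta)e_1\|_2\lesssim\eta\|h\|_z,\qquad \|(\partial+\eta)d_0\|_2\lesssim\eta n\|h\|_z.$$
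Apply (2.7) to $z'\operatorname{Re}e_1$ and $iz\operatorname{Im}d_0$, and (2.3) to $\eta h'$ and $z\operatorname{Re}e_1'$. This gives $\|k\|_z\lesssim\eta n\|h\|_z$.

Finally, the forcing adds $-4RB_{ig}-R[B_{if},K]$ to $K_t$. Altogether,
$$\tfrac d{dt}\|h\|_z\lesssim(\eta n+\eta^{-1}\|f\|_2)\|h\|_z+\eta^{-1}\|g\|_2.$$
Gronwall's inequality and (2.3) finish the proof. ∎

We use a rescaled form. Suppose the equations hold on $[0,1]$ with Fourier support in $[-2N,2N]$, $N\ge1$. Replace $z$ by $N^{1/4}z(N^{3/4}t,N^{1/4}x)$, likewise $h$, and take $\eta=N^{-1/2}$, $n=2N^{5/4}$. If $\|z\|_{L^\infty L^2}\le\epsilon_0N^{-1/8}$ and $\|f\|_{L^1L^2}\le N^{-5/8}$, we obtain
$$\|h\|_{L^\infty L^2}\lesssim N^{1/2}\big(\|h(0)\|_2+\|g\|_{L^1L^2}\big).\tag{2.11}$$

## 3. Dispersive estimates

In Sections 3–6 the time interval is $[0,1]$. The estimates of Sections 3, 4 and 6 hold with the same constants on shorter intervals. For $\Lambda\ge1$ let
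$$\|u\|_{S_\Lambda}=\|u\|_{L^\infty L^2}+\Lambda^{-1}\|\mathcal Du\|_{L^1L^2},\qquad\|f\|_{S_\Lambda^*}=\sup_{\|\psi\|_{S_\Lambda}\le1}\Big|\iint f\bar\psi\Big|.$$
Note that $\|f\|_{S_\Lambda^*}\le\|f\|_{L^1L^2}$. We need three estimates. The first is
$$\|u_N\|_{L^4L^\infty}\lesssim(\Lambda/N)^{1/4}\|u_N\|_{S_\Lambda}.\tag{S}$$
If the absolute values of the frequencies of $u$ and $v$ are separated by $\gtrsim L\gg1$, then
$$\|uv\|_{L^2L^2}\lesssim\Lambda^{1/2}L^{-1}\|u\|_{S_\Lambda}\|v\|_{S_\Lambda}.\tag{B1}$$
If $u,v$ have positive frequencies $\sim N\gg1$, then
$$\big\||D|^{1/2}(u\bar v)\big\|_{L^2L^2}\lesssim(\Lambda/N)^{1/2}\|u\|_{S_\Lambda}\|v\|_{S_\Lambda}.\tag{B2}$$

For free waves these hold with $\Lambda=1$. Indeed (S) is the Strichartz estimate ([KPV]; [CGX, Lemma 2.1]), or Bernstein's inequality for bounded $N$. The other two follow, as in [LW, Lemma 2.5], from Plancherel's theorem and a change of variables with Jacobian
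$$\omega'(\xi_1)-\omega'(\xi_2)=3(|\xi_1|-|\xi_2|)(|\xi_1|+|\xi_2|+\beta).$$

In general, split $[0,1]$ into $O(\Lambda)$ intervals $I$ with $|I|\le\Lambda^{-1}$ and $\|\mathcal Du\|_{L^1_IL^2}\le\|u\|_{S_\Lambda}$ for each function involved. We call such a partition *adapted*. On each $I$, Duhamel's formula writes $u$ as a superposition of time-truncated free waves of total $L^2$ size $O(\|u\|_{S_\Lambda})$. Summing over $I$ gives the three estimates.

Fix $K\ge1$ and define
$$\Lambda_N=\max(1,N/K)^{1/2},\qquad c_N=\max(1,N/K)^{7/8},\qquad a_N=c_N/N.$$
Then $a_N\le N^{-1/8}$ and $Na_N^4\le\Lambda_N$.

Call four dyadic frequencies with maximum $L$ *balanced* if all exceed $2^{-30}L$.

**Lemma 3.** Let $u_j$ have dyadic frequency $N_j$. Put $L=\max(N,N_1,N_2,N_3)$, $f=P_N(u_1u_2u_3)$ and $\Pi=\prod\|u_j\|_{S_{\Lambda_{N_j}}}$. In the balanced case,
$$\|f\|_{L^1L^2}\lesssim(\Lambda_N/N)^{1/2}\Pi.\tag{3.1}$$
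Otherwise,
$$\|f\|_{L^1L^2}\lesssim\Lambda_L^{1/2}L^{-1}\Pi,\qquad\|f\|_{S^*_{\Lambda_N}}\lesssim\Lambda_LL^{-2}\Pi.\tag{3.2}$$

*Proof.* For (3.1) use (S) twice.

In the unbalanced case, cut the three inputs and the output into $O(1)$ frequency intervals of length $cL$. The four frequencies then form two pairs to which (B1) applies. This is clear if two of them are at most $2^{-15}L$, since the two largest are comparable. Otherwise three are $\gtrsim L$ and nearly sum to zero. The largest of their absolute values is then separated from each of the other two. Pair it with one of them, and pair the other with the small frequency.

Applying (B1) to both pairs gives the second bound in (3.2). For the first, apply (B1) to the pair consisting of two inputs and (S) to the third input. ∎

We say that a multilinear operator $T$ has *mass* at most $A$, at given dyadic input and output frequencies, if there
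$$P_NT(u_1,\dots,u_k)=P_N\int\prod_j u_j(\cdot-y_j)\,d\rho(y)$$
for a measure $\rho$ of total variation at most $A$. It has *order* $j$ if its mass is always $O(N^j)$. Our norms are translation invariant, so product estimates apply to such operators. For $T$ of order zero,
$$\|P_NT(w,\dots,w)\|_2\lesssim|w|_\infty^{k-1}\sum_{L\gtrsim N}\|w_L\|_2,\qquad\|P_1T(w,\dots,w)\|_1\lesssim|w|_2^2|w|_\infty^{k-2}.\tag{3.3}$$

## 4. A Miura transform for the Benjamin equation

With $\mathcal P_\tau=e^{-\tau|D|/2}$, define
$$C(f,g)=-\beta\int_0^1e^{-\beta\tau}\mathcal P_\tau(\mathcal P_\tau f\cdot\mathcal P_\tau g)\,d\tau,\qquad M(f,g)=fg+C(f,g).$$
Both operators satisfy Hölder's inequality, and $\int fC(g,h)$ is symmetric in $f,g,h$. The kernel of $\mathcal P_\tau P_N$ has $L^1$ norm $O(e^{-c\tau N})$ for $\tau\le1$. Hence $C$ has mass $O(|\beta|/\max(N_1,N_2))$.

Let $\xi=\xi_1+\xi_2$ and $\xi^*=\max(|\xi_1|,|\xi_2|,|\xi|)=\frac12(|\xi_1|+|\xi_2|+|\xi|)$. The symbol of $M$ is $(\xi^*+\beta e^{-\xi^*-\beta})/(\xi^*+\beta)$, while
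$$\omega(\xi)-\omega(\xi_1)-\omega(\xi_2)=3\xi\xi_1\xi_2(1+\beta/\xi^*).$$
It follows that
$$\mathcal DM(w,w)=2M(w,\mathcal Dw)+3(w'^2)'+G(w,w),\tag{4.1}$$
where $G$ has symbol $-3i\beta\xi\xi_1\xi_2e^{-\xi^*-\beta}/\xi^*$. Thus $G$ is the derivative of an operator of norm $O_k(|\beta|)$ from $H^{-k}\times H^{-k}$ to $H^k$, for every $k$.

Let $J$ be either $P_1$ or a constant $\kappa\ge1$. We define $w$ by
$$q=w'+Y,\qquad Y=Jw+M(w,w).\tag{4.2}$$
For $J=P_1$, contraction in $w=(\partial+J)^{-1}(q-M(w,w))$ shows that this is an analytic diffeomorphism between neighborhoods of $0$ in $H^{-1}$ and in $L^2$. It preserves $H^\infty$. The operator $A_w=\partial+J+2M(w,\cdot)$ is uniformly invertible from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. For $J=\kappa$ the same contraction works whenever $\kappa^{-1/2}\|(\partial+\kappa)^{-1}q\|_2$ is small.

By (4.1), equation (1.2) becomes $A_w\mathcal Dw=6(Yw')'+6YY'-G(w,w)$. Equivalently,
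$$\mathcal Dw=6Yw'+r,\qquad A_wr=F,\tag{4.3}$$
$$F=6\big[YJw'-J(Yw')\big]+12\big[YC(w,w')-C(w,Yw')\big]-G(w,w).$$

From now on **$w$ denotes the transform with $J=P_1$**.

The expression $Yw'=P_1w\cdot w'+\frac13(w^3)'+C(w,w)w'$ has order one. For its last term the mass is $O(N_3/\max(N_1,N_2))$, which is $O(N)$ whenever the output is nonzero.

The expression $F+G$ is a sum of order-zero terms of degrees two, three and four. For $C(w,Yw')$, decompose $Yw'$ into dyadic frequencies $N'$ and sum the masses $N'/\max(N',N_1)$. The sum is bounded because $N'\gg N_1$ forces $N'\sim N$. The other terms are immediate. The quadratic terms involve only bounded frequencies.

Let $q$ be a smooth solution satisfying, for a sufficiently small absolute constant $\epsilon$,
$$\|q_N\|_{L^\infty L^2}\le\epsilon c_N\quad\text{for all }N.\tag{H}$$
Write $V=6P_1w$ and $\|f\|_{\rm loc}=\sup_y\|f\|_{L^2([0,1]\times[y,y+1])}$.

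**Lemma 4.** Under (H),
$$\|w_N\|_{S_{\Lambda_N}}\lesssim\epsilon a_N,\qquad\|r\|_{L^1H^1}+\|w'\|_{\rm loc}\lesssim\epsilon.$$
Also $V_t=V_1+V_2'$ with $\|V_1\|_{L^1L^1}+\|V_2\|_{L^1H^1}\lesssim\epsilon$.

*Proof.* Bernstein's inequality gives $\|P_NM(w,w)\|_2\lesssim N^{1/2}\|w\|_2\sum_{L\gtrsim N}\|w_L\|_2$. So (4.2) implies $\|w_N\|_{L^\infty L^2}\lesssim\epsilon a_N$.

Let $Z=\sup_N a_N^{-1}\|w_N\|_{S_{\Lambda_N}}$ and suppose $Z\le1$. By (S), $|w|_\infty$ is $O(Z)$ in $L^4_t$. Then (3.3) gives $\|r\|_{L^1H^1}\lesssim\|F\|_{L^1L^2}\lesssim Z^2$. By (B1) and Lemma 3,
$$\|P_N(Yw')\|_{L^1L^2}\lesssim Z^2\Big(N\sum_{L\gtrsim N}\Lambda_L^{1/2}L^{-1}a_L+(N\Lambda_N)^{1/2}a_N^3\Big)\lesssim Z^2\Lambda_Na_N.$$
Thus $Z\lesssim\epsilon+Z^2$. Continuity in the length of the time interval gives $Z\lesssim\epsilon$.

For $V_t$, use (4.3) and $r=(\partial+P_1)^{-1}(F-2M(w,r))$. The linear term and the term containing $G$ are derivatives and go into $V_2'$. All others lie in $L^1L^1$, by (3.3) and Hölder's inequality.

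The local bound is Kato's argument [Ka]. For real smooth $v$ and $\phi=\tanh(x-y)$,
$$\frac d{dt}\int\phi v^2=-3\int\phi'v'^2+\int\phi'''v^2-3\beta\int(\phi v)'\mathcal Hv'+2\int\phi v\,\mathcal Dv.$$
The Fourier kernel of $\partial[\phi,\mathcal H]\partial$ is $O(|\widehat{\phi''}(\xi-\xi')|)$, so this operator is bounded on $L^2$. Hence the Hilbert transform term is $O(\|v\|_2^2+\|v\|_2\|\sqrt{\phi'}v'\|_2)$. Therefore
$$\|v'\|_{\rm loc}^2\lesssim\|v\|_{L^\infty L^2}^2+\sup_y\Big|\iint\phi v\,\mathcal Dv\Big|.\tag{4.4}$$
For $v=w$, integrate by parts:
$$\int\phi Yww'=-\tfrac14\int\phi'w^4-\tfrac12\int\big(\phi(P_1w+C(w,w))\big)'w^2.$$
Since $\|C(w,w)'\|_2\lesssim|w|_2|w|_\infty$, the right side of (4.4) is $O(\epsilon^2)$. ∎

## 5. The linearized Benjamin flow

In this section $K=1$, so $a_N=N^{-1/8}$ and $\Lambda_N=N^{1/2}$.

**Proposition 5.** Consider a smooth one-parameter family of smooth solutions satisfying (H), and let $h$ be the derivative of $w$ in the parameter. Then
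$$H:=\sup_NN^{-1/2}\|h_N\|_{S_{\Lambda_N}}\lesssim\|h(0)\|_2.$$

*Proof.* A dot denotes the parameter derivative. With $T=6M(w,w)w'$,
$$(\mathcal D-V\partial)w=T+r,\qquad(\mathcal D-V\partial)h=\dot T+\dot r+6P_1h\cdot w'.\tag{5.1}$$

**Step 1: remainder terms.** We claim that $\|P_N\dot F\|_{L^1L^2}\lesssim\epsilon N^{1/2}H$. This is clear for the quadratic terms, and follows from Lemma 3 for the cubic ones. In a quartic term, let $h$ have frequency $L$.

- If $L\lesssim N$, put the three factors $w$ in $L^4L^\infty$.
- If $L\gg N$ and some $w$ has frequency $\ll L$, apply (B1) to it and $h_L$, and (S) to the others. This gives $O(\epsilon L^{-1/4}H)$.
- Otherwise each $w$ is $O(\epsilon L^{-1/4})$ in $L^4L^\infty$, which gives the same bound.

Summing in $L$ proves the claim. Since $A_w\dot r=\dot F-2M(h,r)$ and $M:H^{-1}\times H^1\to H^{-1}$, we get $\|\dot r\|_{L^1L^2}\lesssim\epsilon H$.

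Next, Sobolev's inequality gives
$$\Big(\sum_{j\in\mathbb Z}\sup_{t,\,|x-j|\le1}|P_1h|^2\Big)^{1/2}\lesssim\|P_1h(0)\|_2+\|\partial_tP_1h\|_{L^1L^2}\lesssim H.$$
Together with $\|w'\|_{\rm loc}\lesssim\epsilon$, this yields $\|P_1h\cdot w'\|_{L^2L^2}\lesssim\epsilon H$. Applying (B1) and Lemma 3 to the remaining terms of (5.1),
$$\|\mathcal Dh_N\|_{L^1L^2}\lesssim\epsilon NH.\tag{5.2}$$

It now suffices to prove, for every real $N$ above an absolute constant,
$$\|1_{[0.99N,1.01N]}(D)h\|_{L^\infty L^2}\lesssim N^{1/2}\big(\|h(0)\|_2+\epsilon H\big).\tag{5.3}$$
Indeed, $h$ is real, and bounded frequencies are controlled by (5.2) and Duhamel's formula. So (5.2) and (5.3) give $H\lesssim\|h(0)\|_2+\epsilon H$, and $H$ is finite.

Fix such an $N$. Write $\Lambda=N^{1/2}$ and $S=S_\Lambda$.

**Step 2: removing $V\partial$.** Choose smooth cutoffs $\chi_0,\chi,\chi_1$ supported in $[0.8,1.2]$, each equal to $1$ on the support of the preceding one, with $\chi_0=1$ on $[0.98,1.02]$. Let $X_j=\chi_j(D/N)$. Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\xi\sim N$ and $c=\omega'(\xi)\sim N^2$, set
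$$\Theta(t,x,\xi)=\frac\xi c\int_0^\infty\vartheta(y/c-t)V(t,x+y)\,dy.$$
Cauchy–Schwarz and integration by parts give
$$\Theta=O(\epsilon),\qquad\partial_x^j\Theta=-\tfrac\xi c\,\partial_x^{j-1}V+O(\epsilon N^{-2})\quad(j\ge1),$$
$$(\partial_t-c\partial_x)\Theta=\xi V+O_{L^1L^\infty}(\epsilon/N).$$
The last error is the same integral with $V_t$ in place of $V$, and is bounded using Lemma 4. All these estimates persist under $(N\partial_\xi)^k$.

Define
$$\gamma=e^{-i\Theta}\chi(\xi/N),\qquad \Gamma=X_1\,\gamma(t,x,D).$$
By Fourier series in $\xi/N$, each symbol occurring here gives a rapidly convergent sum of operators $b_j(t,x)\tau_j$. Each $\tau_j$ is a smooth projection to frequency $\sim N$ followed by a translation by $O(|j|/N)$, and $b_j$ inherits the bounds of the symbol. In particular $\Gamma=\chi(D/N)+O(\epsilon)$ on $L^2$.

On positive frequencies $\omega$ is a cubic polynomial. So $[\mathcal D,\Gamma]$ is $X_1$ composed with the operator whose symbol is
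$$\gamma_t-c\gamma_x+\tfrac i2\omega''\gamma_{xx}+\gamma_{xxx}=-i\xi V\gamma+V'\cdot O(1)+O_{L^1L^\infty}(\epsilon/N).$$
By the fundamental theorem of calculus, $[\tau_j,V]u'$ is an average, of mass $O(1+|j|)$, of products of translates of $V'$ and of the frequency $\sim N$ part of $u$. Hence (B1) gives
$$\|\mathcal D\Gamma u-\Gamma(\mathcal D-V\partial)u\|_{L^1L^2}\lesssim\epsilon N^{-3/4}\|u\|_S.\tag{5.4}$$
Only frequencies $\sim N$ of $u$ enter here.

The same formula and (B1) bound $[\mathcal D,\Gamma]$ and its adjoint from $S$ to $L^1L^2$ by $O(\Lambda^{1/2})$. Thus $\Gamma$ and $\Gamma^*$ are bounded on $S$, and $\Gamma$ is bounded on $S^*$.

Put $\zeta=\Gamma w$ and $k=\Gamma h$. Then $\|\zeta\|_S\lesssim\epsilon N^{-1/8}$ and $\|k\|_S\lesssim N^{1/2}H$.

**Step 3: identifying the cubic term.** Let
$$\mathcal T(u_1,u_2,u_3)=6u_1\bar u_2(\partial+i\beta/2)u_3.$$
Write $\mathcal T(\zeta)=\mathcal T(\zeta,\zeta,\zeta)$, and $d\mathcal T(\zeta)k$ for its linearization. We claim that
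$$\|X_0(\mathcal D\zeta-\mathcal T(\zeta))\|_{S^*}\lesssim\epsilon N^{-5/8},\qquad\|X_0(\mathcal Dk-d\mathcal T(\zeta)k)\|_{S^*}\lesssim\epsilon H.\tag{5.5}$$

The errors from (5.4) and the terms $r$, $\dot r$, $P_1h\cdot w'$ obey these bounds. By (3.2), the unbalanced parts of $T$ and $\dot T$ contribute at most
$$\epsilon N\sum_{L\gtrsim N}L^{-3/2-1/8}\lesssim\epsilon N^{-5/8}\qquad\text{and}\qquad\epsilon HN\sum_{L\gtrsim N}L^{-3/2+1/2}\lesssim\epsilon H.$$
So in $T$ we may replace $w$ by $u+\bar u$, where $u$ is a smooth projection of $w$ to a wide band of positive frequencies $\sim N$. We do the same for $h$.

Call a trilinear expression in such functions *negligible* if its $S^*$ norm is $O(N^{-1/4}\prod\|u_j\|_S)$. A negligible expression and its linearization obey the bounds in (5.5). We use three kinds.

*(a) Order-zero terms with bounded coefficients.* These are negligible by two applications of (S). They include the part $C(w,w)w'$ of $T$ and the $\beta$ term of $\mathcal T$.

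*(b) The terms $(u^3)'$ and $(u\bar u^2)'$ at positive output frequency $\sim N$.* Here the resonance function has size $N^3$. Dividing the symbol by it writes the term as $\mathcal D\rho+f$. Cauchy–Schwarz in frequency gives
$$\|\rho\|_{L^\infty L^2}+\Lambda^{-1}\|f\|_{L^1L^2}\lesssim N^{-1}\textstyle\prod\|u_j\|_S.$$
Integration by parts in time gives $\|\mathcal D\rho\|_{S^*}\lesssim\Lambda\|\rho\|_{L^\infty L^2}$, so these terms are negligible. The term $\bar u^3$ has no positive frequencies.

*(c) Null forms.* Let $m(t,x,\xi_1,\xi_2,\xi_3)$ be a symbol acting on $u_1,\bar u_2,u_3$, supported in $\xi_j\sim N$. Assume that $m=O(N)$ and $m_x=O(1)$, with the same bounds after applying $(N\partial_\xi)^\alpha$, and that $m$ vanishes on $\xi_1=\xi_2=\xi_3$. Then $X_0$ applied to the resulting expression is negligible.

To see this, write $m=(\xi_1-\xi_2)m_1+(\xi_3-\xi_2)m_2$ and expand $m_1,m_2$ in Fourier series. It remains to bound
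$$\iint b\,(u_1\bar u_2)'\,u_3\bar\psi,\qquad|b|\le1,\quad|b_x|\le1/N,$$
where $\psi$ has positive frequency $\sim N$. The kernel of $[|D|^{1/2},b]$ is $O(\min(1,|x-y|/N)|x-y|^{-3/2})$, so its $L^2$ operator norm is $O(N^{-1/2})$. Also $\|u_3\bar\psi\|_{L^2L^2}\lesssim\|u_3\|_S\|\psi\|_S$ by (S). Two applications of (B2) now bound the integral by $N^{-1/2}\|\psi\|_S\prod\|u_j\|_S$.

After (a) and (b), what is left is
$$6X_0\big[\Gamma(|u|^2u)'-|\Gamma u|^2(\Gamma u)'\big].$$
The coefficients of $\gamma$ have $x$-derivatives $O(1/N)$. Differentiating them, or commuting them with $X_0$ or $X_1$, produces only errors covered by the estimate in (a). The remaining symbol is
$$6i\chi_0(\xi/N)\big[\xi\gamma(\xi)p(\xi_1)p(\xi_2)p(\xi_3)-\xi_3\gamma(\xi_1)\overline{\gamma(\xi_2)}\gamma(\xi_3)\big],\qquad \xi=\xi_1-\xi_2+\xi_3,$$
where $p$ is the cutoff defining $u$. It vanishes on the diagonal, because $p=|\gamma|=1$ on the support of $\chi_0(\cdot/N)$. So (c) applies, and (5.5) follows.

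**Step 4: isolating a frequency block.** Fix a partition $\{I\}$ adapted to $\zeta$ and $k$, and set
$$\|f\|_{\rm err}=\sum_I\sup_{I'\subset I}\Big\|\int_{I'}e^{-it\omega(D)}f\,dt\Big\|_2,$$
where $I'$ runs over subintervals. Testing with smoothed, piecewise free waves shows that $\|f\|_{\rm err}\lesssim\|f\|_{S^*}$.

For $e\in[0.01,0.02]$, let $\Delta_e$ be the sharp Fourier projection to $[(1-e)N,(1+e)N]$. We claim that for $u_j\in\{\zeta,k\}$,
$$\int\big\|\Delta_e\mathcal T(u_1,u_2,u_3)-\mathcal T(\Delta_eu_1,\Delta_eu_2,\Delta_eu_3)\big\|_{\rm err}\,de\lesssim\frac{\Lambda\log N}N\prod\|u_j\|_S.\tag{5.6}$$
By Duhamel superposition, it suffices to prove the bound $N^{-1}\log N$ on one interval $I$ for free waves of unit norm. All outputs have frequency in $[0.4N,1.6N]$.

Decompose $\mathcal T$ smoothly into pieces where $\max(|\xi_1-\xi_2|,|\xi_3-\xi_2|)\sim d$, with $d$ dyadic. The whole region $d\le N^{-2}$ contributes $O(N^{-1})$, by Cauchy–Schwarz in frequency.

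For larger $d$, split once more so that, say, $|\xi_1-\xi_2|\sim d$. Separate variables by Fourier series, keeping a projection of $u_1\bar u_2$ to frequencies $\sim d$, and test against a free wave. Two applications of the free estimate (B2) give the bound
$$N(Nd)^{-1}\textstyle\prod\|u_j(0)\|_2.$$

In the difference (5.6), only input frequencies within $O(d)$ of an endpoint $(1\pm e)N$ contribute. By Fubini and Cauchy–Schwarz, the integral in $e$ of the product of the three restricted norms is $O(d/N)$. So each of the $O(\log N)$ values of $d$ contributes $O(1/N)$. This proves (5.6).

Choose one $e$ for which the integrand of (5.6) obeys the stated bound for all choices of the $u_j$. Since $\Lambda N^{-1}\log N\lesssim N^{-1/4}$, the functions $z_0=\Delta_e\zeta$ and $k_0=\Delta_ek$ satisfy
$$\mathcal Dz_0=\mathcal T(z_0)+f_0,\qquad\mathcal Dk_0=d\mathcal T(z_0)k_0+g_0,$$
with $\|f_0\|_{\rm err}\lesssim\epsilon N^{-5/8}$ and $\|g_0\|_{\rm err}\lesssim\epsilon H$.

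**Step 5: converting the errors to $L^1L^2$.** On $I=[t_0,t_1]$ define
$$\rho(t)=e^{it\omega(D)}\Big(\int_{t_0}^t-\frac{t-t_0}{|I|}\int_{t_0}^{t_1}\Big)e^{-is\omega(D)}f_0(s)\,ds.$$
Then $\rho$ vanishes at the partition points, and
$$\sum_I\|\rho\|_{L^\infty_IL^2}+\|\mathcal D\rho-f_0\|_{L^1L^2}\lesssim\|f_0\|_{\rm err}.$$
Define $\tilde\rho$ from $g_0$ in the same way.

Let $\|u\|_I=\|u\|_{L^\infty_IL^2}+\|\mathcal Du\|_{L^1_IL^2}$. Since $|I|\le N^{-1/2}$, the Strichartz estimate gives, for inputs of frequency $\sim N$ and any $i$,
$$\|\mathcal T(u_1,u_2,u_3)\|_{L^1_IL^2}\lesssim N^{1/4}\|u_i\|_{L^\infty_IL^2}\prod_{j\ne i}\|u_j\|_I.\tag{5.7}$$
We have $\|z_0\|_I\lesssim\epsilon N^{-1/8}$ and $\|k_0\|_I\lesssim N^{1/2}H$. By (5.7), $\|f_0\|_{L^1_IL^2}\lesssim\epsilon N^{-1/8}$, and hence $\|\rho\|_I\lesssim\epsilon N^{-1/8}$.

Set $z=z_0-\rho$ and $\tilde h=k_0-\tilde\rho$. Estimate each new cubic error by (5.7), putting $\tilde\rho$ in $L^\infty_IL^2$ if it occurs, and one factor $\rho$ there otherwise. Summing over $I$,
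$$\|\mathcal Dz-\mathcal T(z)\|_{L^1L^2}\lesssim\epsilon N^{-5/8},\qquad\|\mathcal D\tilde h-d\mathcal T(z)\tilde h\|_{L^1L^2}\lesssim\epsilon H.$$

For $\xi>0$,
$$\omega(\xi)=(\xi+\beta/2)^3-\tfrac34\beta^2\xi-\tfrac18\beta^3.$$
So multiplication by $e^{i\beta x/2}$, a moving frame and a time-dependent phase turn these equations into those of Proposition 2. By (2.11),
$$\|\tilde h\|_{L^\infty L^2}\lesssim N^{1/2}(\|h(0)\|_2+\epsilon H).$$
Finally $\tilde h=\Delta_eh+O(\epsilon N^{1/2}H)$ in $L^\infty L^2$, because $\Gamma=\chi(D/N)+O(\epsilon)$. This proves (5.3). ∎

## 6. Almost conserved energies

We return to general $K\ge1$ and assume (H). For $\kappa\ge K$ put
$$u=(\partial+\kappa)^{-1}q,\qquad\|q\|_{(\kappa)}=\|u\|_2.$$
Let $v=v_\kappa$ be the transform (4.2) with $J=\kappa$, so that
$$v=u-(\partial+\kappa)^{-1}M(v,v).\tag{6.1}$$
Define
$$\mathcal E_\kappa=16\|v_{2\kappa}\|_2^2-\|v_\kappa\|_2^2.$$
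We have $\|v-u\|_2\lesssim\epsilon\|u\|_2$ and $\frac{16}{\xi^2+4\kappa^2}-\frac1{\xi^2+\kappa^2}\sim\frac1{\xi^2+\kappa^2}$. Hence $\mathcal E_\kappa\sim\|q\|_{(\kappa)}^2$.

**Proposition 6.** Under (H), for $\kappa\ge K$ and $0\le t\le1$,
$$|\mathcal E_\kappa(t)-\mathcal E_\kappa(0)|\lesssim|\beta|K^{-17/20}a_\kappa^4,\qquad\|q-\kappa u\|_{\rm loc}\lesssim a_\kappa\log2K.$$

*Proof.* **Step 1: bounds on $q$.** Write $q=w'+P_1w+M(w,w)$. By Lemma 4 and (3.3), $\|P_NM(w,w)\|_{L^4L^2}\lesssim a_N$. With (S), (B2) and Bernstein's inequality this gives
$$\|q_N\|_{L^4L^\infty}\lesssim c_N,\qquad\|(q_N^+q_{N'}^-)'\|_{L^{4/3}L^2}\lesssim\Lambda_Nc_N^2\quad(N'\sim N\gg1),\tag{6.2}$$
where $\pm$ denotes the sign of the frequency. We also have
$$\|q_{N'}q_N\|_{L^{4/3}L^2}\lesssim\Lambda_NN^{-1}c_{N'}c_N\qquad(N'\ll N).\tag{6.3}$$
Here the only term not immediate from (B1) and Hölder's inequality is $w_N'P_{N'}M(w,w)$. If one factor in $M$ has frequency $\ll N$, pair it with $w_N'$ in (B1). Otherwise use (S) on both factors, together with $Na_N^4\le\Lambda_N$. These bounds also hold when the factors are translated independently.

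**Step 2: a quartic estimate.** Define
$$\mathcal Q(f_1,f_2,f_3,f_4)=\int\big(f_1f_2\,C(f_3,f_4)'+C(f_1,f_2)'f_3f_4\big)dx.$$
If each $f_j$ is a translate of $q_{N_j}$ and $L=\max N_j$, we claim that
$$\|\mathcal Q(f_1,f_2,f_3,f_4)\|_{L^1_t}\lesssim|\beta|\Lambda_LL^{-1}\textstyle\prod c_{N_j}.\tag{6.4}$$
This is clear for bounded $L$. In the unbalanced case, apply (6.3) to the lowest and highest frequencies, and put the other two factors in $L^4L^\infty$ and $L^\infty L^2$.

In the balanced case, split each factor by the sign of its frequency. If $f,g$ have the same sign, then $\xi^*=|\xi|$, so $C(f,g)'$ is a fixed skew-adjoint multiplier applied to $fg$. Thus $\mathcal Q=0$ unless one of the pairs $(f_1,f_2)$, $(f_3,f_4)$ has opposite signs. In that case move the derivative onto that pair, use (6.2), and recall that $C$ has mass $O(|\beta|/L)$. This proves (6.4).

**Step 3: the derivative of $\|v\|_2^2$.** Let $\alpha=\sum_Nc_N/(N+\kappa)$, so that $\kappa^{-1}\lesssim\alpha\lesssim a_\kappa\log2K$. Then $|u|_2$ is $O(\alpha)$ in $L^\infty_t$, and $|u|_\infty$ is $O(\alpha)$ in $L^4_t$.

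Put $p=\kappa(A_v^*)^{-1}v$ and $p_0=\kappa(\kappa-\partial)^{-1}u$. Thus
$$p=(\kappa-\partial)^{-1}(\kappa v-2M(v,p)).$$
By Bernstein's inequality, $g=(\kappa\pm\partial)^{-1}f$ satisfies
$$|g|_2\lesssim\kappa^{-1/2}\|f\|_1,\qquad|g|_\infty\lesssim\kappa^{-1/2}\|f\|_2,\qquad|g|_2\lesssim\kappa^{-9/10}\|f\|_2.$$
Together with (6.1), these give $|v|_j+|p|_j\lesssim|u|_j$ for $j=2,\infty$, and
$$|v-u|_2+|p-p_0|_2\lesssim\kappa^{-9/10}|u|_2|u|_\infty.\tag{6.5}$$

For $J=\kappa$, the source in (4.3) is
$$F=12\kappa\big[vC(v,v')-C(v,vv')\big]+F_4-G(v,v),$$
where $F_4$ is quartic of order zero, with mass $O(|\beta|)$. Using (4.3) and the symmetry of $C$,
$$\frac d{dt}\|v\|_2^2=\mathcal Q(12p-3v,v,v,v)+\frac2\kappa\int p\,\big(F_4-G(v,v)\big).$$
The $F_4$ term is $O(|\beta|\kappa^{-1}|u|_2^2|u|_\infty^3)$. By (6.5),
$$\frac d{dt}\|v\|_2^2=\mathcal Q(12p_0-3u,u,u,u)-\frac2\kappa\int p_0G(u,u)+O_{L^1_t}\big(|\beta|\kappa^{-9/10}\alpha^4\big).\tag{6.6}$$

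**Step 4: cancellation.** On dyadic frequency $N$, the multiplier $\kappa(\kappa\pm\partial)^{-1}$ has mass $O(\kappa/(\kappa+N))$. It differs from the identity by mass $O(N/\kappa)$.

Decompose the two main terms of (6.6) dyadically, with largest frequency $L$. For $L\le\kappa$, replacing all these multipliers by the identity gives $\kappa^{-4}$ times an expression independent of $\kappa$. That expression cancels in $\mathcal E_\kappa$. So every dyadic term in $\frac d{dt}\mathcal E_\kappa$ gains a factor $\min(1,L/\kappa)$.

By (6.4), the $\mathcal Q$ terms contribute at most a constant times
$$|\beta|\alpha^4\sup_L\ \min(1,L/\kappa)\Lambda_LL^{-1}\le|\beta|K^{-1}\alpha^4.$$
The $G$ terms decay exponentially in $L$ and contribute $O(|\beta|\kappa^{-5})=O(|\beta|K^{-1}\alpha^4)$. Since $K^{-9/10}\log^42K\lesssim K^{-17/20}$, the first assertion follows.

**Step 5: the local bound.** Apply (4.4) to $v$, as in Lemma 4. The remainder in (4.3) now satisfies
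$$\|r\|_{L^1L^2}\lesssim\sum_N(\kappa+N)^{-1}\|P_NF\|_{L^1L^2}\lesssim\alpha^2\log2\kappa\lesssim\alpha.$$
The only new term is $\kappa\iint\phi'v^3$.

Lemma 4 gives $\|q\|_{\rm loc}\lesssim1$. The function $\kappa u$ is an average of translates of $q$, and $\|\kappa(v-u)\|_{L^2L^2}\lesssim\alpha^2$ by (6.1). So the new term is $O(\|\kappa v\|_{\rm loc}\|v^2\|_{L^2L^2})=O(\alpha^2)$. Hence $\|v'\|_{\rm loc}\lesssim\alpha$. The second assertion follows from $q-\kappa u=v'+M(v,v)+\kappa(v-u)$. ∎

## 7. Proof of Theorem 1

By the symmetry $(t,x)\mapsto(-t,-x)$ we consider only $t\ge0$. Constants may now depend on the original $\beta$.

**Global bounds.** Let $q$ be a smooth solution with $\|q(0)\|_{H^{-7/8}}\le A$. For $\lambda,\kappa\ge1$,
$$\|q^\lambda(0)\|_{(\kappa)}=\lambda^{-1/2}\|q(0)\|_{(\lambda\kappa)}\le A\lambda^{-5/8}\kappa^{-1/8}.\tag{7.1}$$
For $\kappa\ge K$ we have $a_\kappa=K^{-7/8}\kappa^{-1/8}$. Fix $\epsilon_1\ll\epsilon$ and take $\lambda=C_AK^{7/5}$, with $C_A$ so large that $\|q^\lambda(0)\|_{(\kappa)}\le\epsilon_1a_\kappa$ for all $\kappa\ge K$. For large $K$ we also have $|\beta|/\lambda\le1/100$.

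As long as $\sup_{\kappa\ge K}a_\kappa^{-1}\|q^\lambda(t)\|_{(\kappa)}\le\epsilon/10$, hypothesis (H) holds. Apply Proposition 6, with $\beta/\lambda$ in place of $\beta$, on the $O(1+\lambda^3T)$ unit intervals covering $[0,\lambda^3T]$. Since $a_\kappa\le1/K$, the total change in $\mathcal E_\kappa$ is at most
$$C_T\lambda^2K^{-17/20}a_\kappa^4\le C_{A,T}K^{14/5-17/20-2}a_\kappa^2=C_{A,T}K^{-1/20}a_\kappa^2.$$
For $K=K(A,T)$ large this is less than $\epsilon_1^2a_\kappa^2$. A continuity argument therefore gives (H) on all of $[0,\lambda^3T]$.

Undoing the scaling and keeping the factor $a_\kappa^4$, we obtain
$$\sup_{0\le t\le T}\|q(t)\|_{(\kappa)}^2\le C\|q(0)\|_{(\kappa)}^2+C_{A,T}\,\kappa^{-1/2}\qquad\text{for }\kappa\ge\lambda K.$$
Multiply by $\kappa^{2s+2}$ and sum over dyadic $\kappa\ge\kappa_1\ge\lambda K$. Since $-1<s<-3/4$,
$$\sup_{0\le t\le T}\int(|\xi|+\kappa_1)^{2s}|\hat q(t)|^2d\xi\lesssim_{A,T,s}\int(|\xi|+\kappa_1)^{2s}|\hat q(0)|^2d\xi+\kappa_1^{2s+3/2}.\tag{7.2}$$
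So $H^s$-bounded sets of smooth data have bounded orbits on $[0,T]$. Letting $\kappa_1\to\infty$ shows that the orbits of an $H^s$-precompact set have uniformly small high-frequency tails in $H^s$.

**Differences.** Let $\mathcal B_0$ be a ball in $H^{-7/8}$. Choose balls $\mathcal B_1,\mathcal B_2$ such that smooth solutions starting in $\mathcal B_j$ stay in $\mathcal B_{j+1}$ up to time $T+1$. By (7.1), after a fixed rescaling every element of $\mathcal B_2$ satisfies (H) with $K=1$, and $|\beta|\le1/100$.

Join two smooth data in $\mathcal B_1$ by a segment, and let $d$ be their $H^{-1}$ distance after rescaling. Integrate Proposition 5 along the segment and use Lemma 4. The transforms $w^{(1)},w^{(2)}$ of the two solutions satisfy, on $[0,1]$,
$$\|P_N(w^{(1)}-w^{(2)})\|_{L^\infty L^2}\lesssim\min(N^{1/2}d,\,N^{-1/8}).$$
Summing in $N$ and using (4.2) gives $\|q^{(1)}-q^{(2)}\|_{L^\infty H^{-1}}\lesssim d^{1/5}$. Iterating finitely many times proves assertion 3 for smooth data in $\mathcal B_0$.

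**Conclusion.** Let smooth data converge in $H^s$. By the Hölder estimate, the solutions are Cauchy in $C([0,T];H^{-1})$. By the uniform tail bound from (7.2), they are Cauchy in $C([0,T];H^s)$. Since this holds for every convergent sequence of smooth data, the solution map has a unique continuous extension $\Phi$. Assertions 1 and 3 pass to the limit.

Finally, work in the rescaled variables on each unit time interval. For fixed $\kappa$, the functions $\kappa(\partial+\kappa)^{-1}q$ converge in $C_tL^2$ along the sequence. By Proposition 6 with $K=1$, they differ from $q$ by $O(\kappa^{-1/8})$ in $\|\cdot\|_{\rm loc}$, uniformly along the sequence. So the solutions converge locally in $L^2_{t,x}$, and their squares converge locally in $L^1_{t,x}$. The limit therefore solves the equation in distributions, which is assertion 2. ∎
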